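\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The critical volume growth for stable solutions of semilinear elliptic equations on thin manifolds of nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

On a complete manifold whose balls have volume $O(R^2)$, positive superharmonic functions are constant, whatever the dimension \cite{CY}. In $\R^N$, Dupaigne and Farina \cite{DF2} obtained the same conclusion up to the optimal dimension $N=10$ for those superharmonic functions which are stable solutions of a semilinear equation. They suggested using such solutions to study noncompact manifolds under curvature or curvature-dimension conditions. It is then tempting to expect a volume criterion in which $R^{10}$ replaces $R^2$.

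We show that this criterion is false in every dimension $N\ge11$, even under nonnegative sectional curvature. We also find the correct exponent for manifolds of nonnegative Ricci curvature and small diameter growth, a class studied in \cite{AG,So}. This exponent is
\[
k_N=4+\frac{6}{\sqrt{N-1}-2}\quad\text{if }N>5,\qquad k_N=+\infty\quad\text{if }N\le5 .
\]
It equals $10$ when $N=10$ and decreases to $4$ as $N\to+\infty$.

\medskip

The Euclidean proofs in \cite{CFRS,DF2} rest on dilations, for which there is no substitute here: our manifolds collapse at infinity and their volume need not behave like a power. We use instead the geometric Poincar\'e formula of \cite{SZ,FMV} and a higher integrability argument from \cite{CFRS}. The new point is that, at large scales, the mean curvature of the level sets of a stable solution converges weakly to the logarithmic derivative of the area of geodesic spheres. Each increase of area must therefore be paid for in the stability inequality.

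\medskip

Let $\M$ be a smooth, complete, connected, noncompact Riemannian manifold of dimension $n\ge2$, whose boundary is empty or convex. It carries a measure $d\mu=e^{-W}d\mathrm{vol}$ with $W$ smooth. All integrals, divergences and Laplacians are taken with respect to $\mu$. Set $\Ric_W=\Ric+\nabla^2W$. We say that $\M$ satisfies $CD(0,N)$ in either of two cases:
\begin{itemize}
\item $N=n$, $W$ is constant and $\Ric\ge0$;
\item $N>n$ is real and $\Ric_W\ge dW\otimes dW/(N-n)$.
\end{itemize}
Fix an interior point $o$ and write
\[
r=d(o,\cdot),\qquad B_R=\{r<R\},\qquad S_R=\{r=R\},\qquad V(R)=\mu(B_R).
\]
Diameters are measured with the distance of $\M$. We consider solutions $u\in C^2(\M)$ of
\begin{equation}\label{eq}
-\Delta u=f(u)\ \text{ in }\M,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\M,\qquad\text{where } f\in C^1(\R),\ f\ge0 .
\end{equation}
A solution is \emph{stable} if $\int f'(u)\xi^2\le\int|\nabla\xi|^2$ for all Lipschitz functions $\xi$ with compact support. Test functions need not vanish on $\partial\M$.

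\begin{theorem}\label{t1}
Let $N\ge2$ and $k<k_N$. There exists $\delta=\delta(N,k)>0$ with the following property. Assume that $\M$ satisfies $CD(0,N)$, that
\begin{equation}\label{thin}
\limsup_{R\to+\infty}\frac{\diam S_R}{R}\le\delta,
\end{equation}
and that $\liminf_{R\to+\infty}\ln V(R)/\ln R\le k$. Then every stable solution of \eqref{eq} which is bounded below is constant.
\end{theorem}

No symmetry is assumed on $\M$ or $u$, and no convexity or monotonicity on $f$. The exponent cannot be increased.

\begin{theorem}\label{t2}
Let $N\ge11$ be an integer and $k_N<k<N$. There exists a complete metric on $\R^N$ with nonnegative sectional curvature such that
\[
\diam S_R=o(R)\qquad\text{and}\qquad cR^k\le V(R)\le CR^k\quad\text{for }R\ge1,
\]
and for which \eqref{eq} has a positive, bounded, nonconstant stable solution for some $f\in C^1(\R)$, $f\ge0$.
\end{theorem}

\begin{remark}\hfill
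\begin{itemize}
\item We always have $V(R)=O(R^N)$, and $k_N>N$ exactly when $N<10$. So no volume hypothesis is needed in Theorem \ref{t1} if $N<10$.

\item The same is true if $n=N=10$ and $\diam S_R=O(R^\theta)$ for some $\theta\in(0,1)$. Indeed, $B_{2R}\setminus B_R$ is then covered by $O(R^{1-\theta})$ balls of radius $O(R^\theta)$, so $V(R)=O(R^{1+9\theta})$.

\item The closest earlier result is due to Farina, Mari and Valdinoci \cite{FMV}. Their splitting theorem implies that bounded stable solutions of \eqref{eq} are constant if $\Ric\ge0$ and $V(R)=O(R^4)$. This extends the Euclidean result of \cite{DF1} for $N\le4$. Since $k_N\to4$, Theorem \ref{t2} shows that $4$ is the best exponent independent of the dimension.

\item Theorem \ref{t1} falls short of a Liouville theorem for all manifolds of nonnegative Ricci curvature. We have not been able to remove \eqref{thin}, which fails in $\R^N$, so the theorem complements \cite{DF2} but does not contain it. The borderline $k=k_N$ is also left open.
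\end{itemize}
\end{remark}

In bounded convex domains, stable solutions of the Neumann problem are constant \cite{CH,Ma}. The half-space is treated in \cite{DF2}. Theorem \ref{t1} gives the following result for coercive convex epigraphs.

\begin{theorem}\label{t3}
Let $\Omega=\{x_N>\psi(x')\}\subset\R^N$, where $\psi$ is smooth and convex and $\psi(x')/|x'|\to+\infty$ as $|x'|\to+\infty$. Assume that
\begin{enumerate}
\item either $2\le N\le9$,
\item or $N\ge10$ and $\psi(x')\ge c|x'|^\alpha-C$, with $c>0$ and $\alpha>\frac13\big(N-1-2\sqrt{N-1}\big)$.
\end{enumerate}
Then every stable solution of \eqref{eq} in $\M=\overline\Omega$ which is bounded below is constant.
\end{theorem}

For instance, any $\alpha>1$ is allowed when $N=10$, and the solid paraboloid is covered up to $N=14$.

\medskip

These Liouville theorems come from a two-sided estimate on the curvature of level sets. Put
\[
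\gamma=\frac1{\sqrt{N-1}},\qquad \phi=|\nabla u|,\qquad \nu=\frac{\nabla u}{\phi},\qquad
\kappa=\phi^2\big(|\nabla\nu|^2+\Ric_W(\nu,\nu)\big),
\]
with $\kappa=0$ where $\phi=0$, and let $K(R)=\int_{B_R}\kappa$.

\begin{theorem}\label{t4}
For every $N\ge2$ and $\varepsilon>0$ there exists $\delta>0$ such that the following holds. Let $\M$ satisfy $CD(0,N)$ and \eqref{thin}, and let $u$ be a nonconstant stable solution of \eqref{eq} which is bounded below. Then, for some constant $C$ and all large $R$,
\begin{equation}\label{two}
R^{-\varepsilon}\Big(\frac{V(R)}{R}\Big)^{2\gamma}\le K(R)\le C\,\frac{V(R)}{R^4}.
\end{equation}
\end{theorem}

Theorems \ref{t1} and \ref{t3} follow in a few lines.

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.}
If $u$ is not constant, \eqref{two} gives
\[
V(R)^{1-2\gamma}\ge cR^{4-2\gamma-\varepsilon}\qquad\text{for all large }R.
\]
If $N\le5$, the left-hand side is bounded and $\varepsilon=1$ yields a contradiction. If $N>5$, then $k_N=(4-2\gamma)/(1-2\gamma)$, and we reach a contradiction by choosing $\varepsilon<(1-2\gamma)(k_N-k)$.\hfill\qed

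\medskip

\noindent{\bf Proof of Theorem \ref{t3}.}
The manifold $\overline\Omega$ satisfies $CD(0,N)$. On $S_R$ we have $|x'|=o(R)$, hence $x_N=R+o(R)$ and $\diam S_R=o(R)$. In the first case, apply Theorem \ref{t1} with $k=N$. In the second, $V(R)=O(R^k)$ with $k=1+(N-1)/\alpha$, and the condition on $\alpha$ is equivalent to $k<k_N$.\hfill\qed

\section{Stable solutions}

This section is devoted to Theorem \ref{t4}. We use the following known consequences of $CD(0,N)$. In them, $B$ is any ball, $s$ is its radius, and the constants depend only on $N$.

\begin{itemize}
\item[(G1)] \emph{Volume and Laplacian comparison} \cite{Qi,St}. The measure $\mu$ is doubling, and $V(R)=\int_0^Rw(t)\,dt$ with $w(t)/t^{N-1}$ nonincreasing. For every Lipschitz $\xi\ge0$ with compact support in $\M\setminus\{o\}$,
\[
\int\nabla r\cdot\nabla\xi\ge-(N-1)\int\frac{\xi}{r}.
\]
\item[(G2)] \emph{Sobolev--Poincar\'e inequality} \cite{Ra,HK}. For some $q=q(N)>1$,
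\[
\Big(\fint_B\Big|g-\fint_Bg\Big|^q\Big)^{1/q}\le Cs\fint_B|\nabla g|.
\]
\item[(G3)] \emph{Weak Harnack inequality} \cite[Chapter 8]{BB}. For some $t=t(N)>0$, every positive superharmonic function $g$ on $\M$ with zero Neumann data satisfies $(\fint_Bg^t)^{1/t}\le C\inf_Bg$.
\end{itemize}

Since $\M$ is noncompact, there is a unit speed minimizing ray $\ell$ issuing from $o$. The annulus $B_{2R}\setminus B_R$ contains the ball $B(\ell(3R/2),R/2)$, so $V(2R)-V(R)\ge cV(R)$. Together with (G1), this gives
\begin{equation}\label{area}
c\,\frac{V(R)}R\le w(R)\le N\,\frac{V(R)}R,\qquad V(\sigma R)\le C\sigma^cV(R)\quad\text{for }0<\sigma<1.
\end{equation}

On $\{\phi>0\}$, let $\Pi$ be the orthogonal projection onto $\nu^\perp$, and put $\nabla_T\phi=\Pi\nabla\phi$ and $H=\dv\nu$. These quantities are set equal to $0$ on $\{\phi=0\}$, where $\nabla^2u=0$ a.e. If $A$ is the second fundamental form of the level sets, then
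\[
\nabla_\nu\nu=\frac{\nabla_T\phi}{\phi},\qquad |\nabla\nu|^2=|A|^2+\frac{|\nabla_T\phi|^2}{\phi^2},\qquad H=\operatorname{tr}A-\nabla W\cdot\nu .
\]
Hence $CD(0,N)$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{kH}
\kappa\ge\gamma^2\phi^2H^2+|\nabla_T\phi|^2 .
\end{equation}
On $\{\phi>0\}$, the equation reads
\begin{equation}\label{normal}
\nu\cdot\nabla\phi=-f(u)-\phi H .
\end{equation}

Our first lemma collects local estimates. Inequality \eqref{sz} is that of \cite{SZ,FMV}, and the proof of \eqref{rh} adapts an argument of \cite{CFRS}.

\begin{lemma}\label{l1}
Let $u$ be a stable solution of \eqref{eq} in a relatively open set $U\subset\M$. For every Lipschitz $\eta$ with compact support in $U$,
\begin{equation}\label{sz}
\int\kappa\,\eta^2\le\int\phi^2|\nabla\eta|^2 .
\end{equation}
Moreover, with $p=2q>2$, for every ball $B$ such that $\overline{2B}\subset U$,
\begin{equation}\label{rh}
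\Big(\fint_B\phi^p\Big)^{1/p}\le C\Big(\fint_{2B}\phi^2\Big)^{1/2}.
\end{equation}
Finally, if $f=0$, then $|\nabla^2u|^2\le C\kappa$ a.e.
\end{lemma}

\begin{proof}
By elliptic regularity $u\in W^{3,2}_{loc}$, and Bochner's formula gives
\[
\tfrac12\Delta\phi^2=|\nabla^2u|^2+\Ric_W(\nabla u,\nabla u)-f'(u)\phi^2 .
\]
The Neumann condition and convexity imply $\partial_{\mathbf n}\phi^2\le0$ on $\partial\M$. Multiply by $\eta^2$, integrate, and add the stability inequality for $\xi=\phi\eta$. Since $|\nabla^2u|^2-|\nabla\phi|^2=\phi^2|\nabla\nu|^2$, we obtain \eqref{sz}. The same identity, with \eqref{kH} and \eqref{normal}, proves the last assertion.

By \eqref{normal}, $\dv(\phi\nabla u)=-2f(u)\phi-\phi^2H$ a.e. Using \eqref{kH} and \eqref{sz},
\[
2\int f(u)\phi\,\eta^2=\int\phi\nabla u\cdot\nabla\eta^2-\int\phi^2H\eta^2\le C\|\phi\eta\|_2\|\phi\nabla\eta\|_2 .
\]
As $f\ge0$, we have $|\nabla\phi^2|\le2\phi\big(|\nabla_T\phi|+f(u)+\phi|H|\big)$. Thus $\int|\nabla\phi^2|\eta^2$ obeys the same bound, and
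\[
s\int_B|\nabla\phi^2|\le C\int_{2B}\phi^2 .
\]
Now apply (G2) to $\phi^2$.
\end{proof}

From now on we write $D(R)=\int_{B_R}\phi^2$. The next lemma contains the upper bound in \eqref{two} and does not use \eqref{thin}.

\begin{lemma}\label{l2}
Let $u$ be a stable solution of \eqref{eq} which is bounded below. For some $C$ depending on $u$ and all $R>0$,
\[
D(R)\le C\,V(R)R^{-2},\qquad K(R)\le C\,V(R)R^{-4}.
\]
If $u$ is not constant, then $K(R)>0$ for large $R$.
\end{lemma}

\begin{proof}
Adding a constant, we may assume that $u\ge1$. Testing $-\Delta u\ge0$ with $\eta^2/u$ gives $\fint_{B_{2R}}|\nabla\ln u|^2\le CR^{-2}$. Let $1/\tau=1/2+1/t$, with $t$ as in (G3). By H\"older's inequality,
\[
\Big(\fint_{B_{2R}}\phi^\tau\Big)^{1/\tau}\le C\,\frac{u(o)}{R}.
\]
For a doubling measure, an inequality of the form \eqref{rh} valid on all balls remains valid, with another constant, when the exponent $2$ on the right is replaced by any positive exponent (see \cite{IN} and \cite[Appendix B]{BCF}). This proves the bound on $D$. The bound on $K$ then follows from \eqref{sz}.

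Suppose that $\kappa\equiv0$ and $\phi(x_0)>0$. Then $H=0$ on $\{\phi>0\}$. The field $-\nu$ is tangent to $\partial\M$, and by \eqref{normal} $\phi$ is nondecreasing along its integral curve from $x_0$. By completeness this curve exists for all positive times. Along it $u$ decreases at rate at least $\phi(x_0)$, contradicting the lower bound on $u$.
\end{proof}

We turn to sequences of manifolds which collapse to an interval. Fix $L\ge2$ and let $(\M_j,\mu_j,o_j)$ satisfy $CD(0,N)$, with
\begin{equation}\label{seq}
V_j(1)=1,\qquad \diam S_t\le\delta_j\quad\text{for }0<t\le8L,\qquad 0<\delta_j\to0 .
\end{equation}
By (G1), \eqref{area} and Helly's theorem, along a subsequence $w_j\to w$ a.e. and $V_j(t)\to\int_0^tw$. The functions $w_j$ and $w$ are bounded above and below by positive constants on compact subintervals of $(0,8L]$.

For an open interval $I\subset(0,8L)$, a statement ``in $L^m_{loc}(I)$'' about functions on $\M_j$ refers to the norms of $L^m(\{r\in I'\},\mu_j)$ for all $I'\Subset I$.

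\begin{lemma}\label{l3}
Let $g_j$ be $C^2$ and superharmonic in $\{r\in I\}\subset\M_j$, with zero Neumann data on $\partial\M_j$. Assume that $\nabla g_j$ is bounded in $L^p_{loc}(I)$, where $p>2$. Then there exists $G\in L^p_{loc}(I,dt)$ such that, along a subsequence,
\[
\nabla g_j-G(r)\nabla r\to0\qquad\text{in }L^2_{loc}(I).
\]
\end{lemma}

\begin{proof}
Let $t_i=i\delta_j$ and $B^i=B(\ell(t_i),2\delta_j)$. By \eqref{seq}, $B^i$ contains the shell $\Sigma^i=\{t_i\le r<t_{i+1}\}$. Also
\[
B^{i+1}\subset2B^i\subset\{|r-t_i|<4\delta_j\},
\]
so the balls $2B^i$ have bounded overlap. Let $\bar g_j$ be the piecewise affine function with $\bar g_j(t_i)=\fint_{B^i}g_j$. It is defined on any given $I'\Subset I$ for large $j$. By (G2),
\[
|\bar g_j'|\le C\fint_{2B^i}|\nabla g_j|\ \text{ on }(t_i,t_{i+1}),\qquad
\int_{\Sigma^i}|g_j-\bar g_j(r)|\le C\delta_j\int_{2B^i}|\nabla g_j| .
\]
Summing over $i$, we see that $\bar g_j'$ is bounded in $L^p_{loc}(I,dt)$ and that $g_j-\bar g_j(r)\to0$ in $L^1_{loc}(I)$. After subtracting constants and extracting a subsequence, $\bar g_j$ converges locally uniformly to some $g\in W^{1,p}_{loc}(I)$.

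Take smooth functions $\tilde g_j\to g$ in $W^{1,p}_{loc}(I)$ and set $e_j=g_j-\tilde g_j(r)$. Then $e_j\to0$ in $L^1_{loc}(I)$ and $\nabla e_j$ is bounded in $L^p_{loc}(I)$. It suffices to prove that $\nabla e_j\to0$ in $L^2_{loc}(I)$. We use the truncation argument of \cite{BM}.

Let $Y_j$ be either $\nabla g_j$ or $\nabla r$. In both cases $\int Y_j\cdot\nabla\xi\ge-C\int\xi$ for Lipschitz $\xi\ge0$ supported in $\{r\in I'\}$. Let $\chi\ge0$ be Lipschitz with compact support in $I$, and let $T_\epsilon$ denote truncation at $\pm\epsilon$. The choices $\xi=\chi(r)\big(\epsilon\pm T_\epsilon(e_j)\big)$ give
\[
\Big|\int\chi(r)\,Y_j\cdot\nabla T_\epsilon(e_j)\Big|\le C\epsilon,
\]
with $C$ independent of $j$ and $\epsilon$. Since $p>2$, the integral of $\chi(r)|Y_j||\nabla e_j|$ over $\{|e_j|>\epsilon\}$ tends to $0$. Therefore
\[
\int\chi(r)\nabla g_j\cdot\nabla e_j\to0,\qquad \int\chi(r)\nabla r\cdot\nabla e_j\to0 .
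\]
By linearity and density, the second limit still holds if $\chi$ is replaced by $\chi\tilde g_j'$, which converges in $L^2$. Subtracting, we find $\int\chi(r)|\nabla e_j|^2\to0$. The lemma follows with $G=g'$.
\end{proof}

The next lemma is the main step. It is essential that $c_0$ does not depend on $L$ or $\Lambda$. We write $a(R)=V(R)/R$.

\begin{lemma}\label{l4}
There exists $c_0=c_0(N)\in(0,1)$ such that, for all $L\ge2$ and $\Lambda\ge1$, there exists $\delta_0=\delta_0(N,L,\Lambda)>0$ with the following property. Let $\M$ satisfy $CD(0,N)$, let $u$ be a stable solution of \eqref{eq}, and let $R>0$ satisfy
\[
\diam S_t\le\delta_0R\quad\text{for }0<t\le8LR,\qquad 0<D(8LR)\le\Lambda D(R).
\]
Then
\begin{equation}\label{step}
K(2LR)\ge c_0\Big(\frac{a(2LR)}{a(R)}\Big)^{2\gamma}K(R).
\end{equation}
\end{lemma}

\begin{proof}
The constant $c_0$ will be fixed at the end. Suppose that no $\delta_0$ works for some $L$ and $\Lambda$. The statement is invariant under multiplication of the metric, the measure and the solution by positive constants, with $f$ changed accordingly. So we obtain manifolds satisfying \eqref{seq} and stable solutions $u_j$, for nonlinearities $f_j\ge0$, such that
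\begin{equation}\label{contra}
D_j(8L)=1,\qquad D_j(1)\ge\Lambda^{-1},\qquad K_j(2L)<c_0\,a_j(2L)^{2\gamma}K_j(1).
\end{equation}
We extract subsequences freely. In Steps 1--3, bounds may depend on $L$ and $\Lambda$.

\medskip

\emph{Step 1: the limit of $\nabla u_j$.}
By Lemma \ref{l1}, $\int_{B_{4L}}\phi_j^p$ and $K_j(4L)$ are bounded. By H\"older's inequality and \eqref{area}, there is $\sigma\in(0,1)$ such that $D_j(\sigma)\le1/(2\Lambda)$ for all $j$. Let $I=(\sigma/2,4L)$. Lemma \ref{l3} provides a function $v$ such that
\begin{equation}\label{cu}
\nabla u_j+v(r)\nabla r\to0\ \text{ in }L^2_{loc}(I),\qquad \int_\sigma^1v^2w\,dt\ge\frac1{2\Lambda}.
\end{equation}

Let $\chi\ge0$ be Lipschitz on $[0,+\infty)$ and zero on $[4L,+\infty)$, with $\chi'$ compactly supported in $I$. Since $\int\nabla u_j\cdot\nabla\chi(r)\ge0$, we get $\int vw\chi'\,dt\le0$. Hence $vw$ is nonnegative and nondecreasing. By \eqref{cu}, there is $t_*<1$ such that $v$ is locally bounded above and below by positive constants on $J=(t_*,4L)\subset I$.

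\medskip

\emph{Step 2: a harmonic coordinate.}
Let $\hat b_j$ minimize the Dirichlet integral among functions equal to $0$ on $B_{\sigma/2}$ and to $1$ outside $B_{4L}$, and let $E_j$ be its energy. A radial competitor shows that $E_j\le C$. The Poincar\'e inequality in $B_{8L}$ shows that $E_j\ge c$.

The function $b_j=\hat b_j/E_j$ is harmonic in $\{r\in I\}$ with zero Neumann data, so it is a stable solution there with $f=0$. By Lemma \ref{l1}, $\nabla b_j$ is bounded in $L^p_{loc}(I)$ and $\nabla^2b_j$ is bounded in $L^2_{loc}(I)$. Moreover, $\int\nabla b_j\cdot\nabla\chi(r)=1$ whenever $\chi$ goes from $0$ to $1$ with $\chi'$ compactly supported in $I$. This identifies the limit in Lemma \ref{l3}:
\begin{equation}\label{cb}
\nabla b_j-\frac{\nabla r}{w(r)}\to0\qquad\text{in }L^2_{loc}(I).
\end{equation}

The functions $y_j=\phi_jH_j$ and $z_j=\nabla^2b_j(\nabla r,\nabla r)$ are bounded in $L^2_{loc}(I)$. By weak compactness there are $y,z\in L^2_{loc}(I,dt)$ such that
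\[
\int y_j\,\zeta(r)\to\int y\zeta w\,dt,\qquad \int z_j\,\zeta(r)\to\int z\zeta w\,dt
\]
for all $\zeta\in L^2(I)$ with compact support. For bounded $\chi\ge0$ with compact support in $I$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lsc}
\int\chi y^2w\,dt\le\liminf_j\int\chi(r)\phi_j^2H_j^2 .
\end{equation}

Let $\chi\in C_c^\infty(I)$. Testing $\Delta b_j=0$ with $\chi(r)|\nabla b_j|$ yields
\[
\int\chi(r)\frac{\nabla^2b_j(\nabla b_j,\nabla b_j)}{|\nabla b_j|}=-\int\chi'(r)|\nabla b_j|\,\nabla b_j\cdot\nabla r .
\]
The map $P\mapsto P\otimes P/|P|$ is Lipschitz, so \eqref{cb} lets us pass to the limit. We obtain $\int\chi z\,dt=-\int\chi'w^{-1}dt$. Thus $w\in H^1_{loc}(I)$ and
\begin{equation}\label{z}
z=-\frac hw,\qquad\text{where } h=\frac{w'}{w}\in L^2_{loc}(I).
\end{equation}

\medskip

\emph{Step 3: the limit of the mean curvature.}
We claim that
\begin{equation}\label{y}
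y=-vh\qquad\text{a.e. in }J.
\end{equation}
We integrate by parts along level sets, as in \cite{Ca}, so that the normal derivative of $\phi_j$ never appears. Let $\beta(s)=s^2/(1+s^2)$ and $\chi\in C_c^\infty(J)$. Dropping the index $j$, consider
\[
Z=\chi(r)\beta(\phi)\,\Pi\nabla b=\chi(r)\,\frac{\phi^2\nabla b-(\nabla b\cdot\nabla u)\nabla u}{1+\phi^2}.
\]
This field is Lipschitz, compactly supported, tangent to the boundary, and zero on $\{\phi=0\}$. On $\{\phi>0\}$,
\[
\dv(\Pi\nabla b)=-(\nabla b\cdot\nu)H-\nabla^2b(\nu,\nu)-\frac{\nabla_T\phi\cdot\nabla b}{\phi}.
\]
Hence the identity $\int\dv Z=0$ reads
\begin{multline}\label{stress}
\int\chi(r)\,\frac{(\nabla b\cdot\nabla u)\,\phi H+\nabla^2b(\nabla u,\nabla u)}{1+\phi^2}\\
=\int\Big[\chi'(r)\beta(\phi)\nabla r+\chi(r)\Big(\beta'(\phi)-\frac{\beta(\phi)}{\phi}\Big)\nabla_T\phi\Big]\cdot\Pi\nabla b .
\end{multline}

By \eqref{kH}, the bracket is bounded in $L^2$. Since $\Pi\nabla u=0$,
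\[
|\Pi\nabla b|\le\Big|\nabla b-\frac{\nabla r}{w(r)}\Big|+\frac{|\nabla u+v(r)\nabla r|}{v(r)w(r)},
\]
which tends to $0$ in $L^2_{loc}(J)$. So the right-hand side of \eqref{stress} tends to $0$.

On the left, $\phi H$ and $\nabla^2b$ are bounded in $L^2$. Their coefficients converge strongly in $L^2$ by \eqref{cu} and \eqref{cb}, because $P\mapsto P/(1+|P|^2)$ and $P\mapsto P\otimes P/(1+|P|^2)$ are bounded and Lipschitz. In the limit,
\[
\int\chi\,\frac{-vy/w+v^2z}{1+v^2}\,w\,dt=0 .
\]
As $v>0$ on $J$, this means $y=vwz$. Now \eqref{y} follows from \eqref{z}.

\medskip

\emph{Step 4: choice of the test function.}
From here on, constants depend only on $N$. Let $K_-=\lim K_j(1)$, $K_+=\lim K_j(2L)$, $\bar a=\lim a_j(2L)$, and
\[
\tau(t)=\int_1^t|h|,\qquad T=\tau(L),\qquad Q=\int_1^Lv^2h^2w\,dt .
\]
By \eqref{kH}, \eqref{lsc} and \eqref{y}, we have $K_+\ge\gamma^2Q$. By \eqref{area} and doubling,
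\[
e^T\ge \frac{w(L)}{w(1)}\ge c_1\bar a,\qquad c_1=c_1(N)>0 .
\]
Since $K_j$ is nondecreasing, \eqref{contra} forces $c_0\bar a^{2\gamma}\ge1$. So $T\ge1$ if $c_0$ is small enough. In particular $Q>0$ and $K_+>0$.

Let $\eta$ be Lipschitz, equal to $1$ on $[0,1]$ and to $0$ on $[L,+\infty)$. Apply \eqref{sz} to $\eta(r)$ and pass to the limit:
\begin{equation}\label{hardy}
K_-+\gamma^2\int_1^Lv^2h^2\eta^2w\,dt\le\int_1^Lv^2\eta'^2w\,dt .
\end{equation}
Since $v$ and $w$ are bounded on $[1,L]$, this extends to all $\eta\in H^1(1,L)$ with $\eta(1)=1$ and $\eta(L)=0$. Take
\[
\eta=e^{-\gamma\tau}\min(1,T-\tau).
\]
Where $\tau<T-1$ we have $\eta'^2=\gamma^2h^2\eta^2$, so these contributions to \eqref{hardy} cancel. Elsewhere $|\eta'|\le2e^{-\gamma(T-1)}|h|$. Therefore
\[
K_-\le4e^{2\gamma}e^{-2\gamma T}Q\le C_1\,\bar a^{-2\gamma}K_+,\qquad C_1=C_1(N).
\]
Combined with \eqref{contra}, this gives $K_+\le c_0C_1K_+$. This is absurd once we also require $c_0<1/C_1$.
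\end{proof}

\noindent{\bf Proof of Theorem \ref{t4}.}
The upper bound is in Lemma \ref{l2}. For the lower bound, we show that Lemma \ref{l4} applies at most scales.

Let $\epsilon=\varepsilon/(2N)$. Choose $L\ge2$ so large that $\lambda=2L$ satisfies $\lambda^{-\epsilon}\le c_0$, and set
\[
\Lambda=\lambda^{2N/\epsilon},\qquad \delta=\frac{\delta_0(N,L,\Lambda)}{16L}.
\]
By \eqref{thin} and Lemma \ref{l2}, there is $R_0\ge1$ such that $K(R_0)>0$ and the diameter hypothesis of Lemma \ref{l4} holds for all $R\ge R_0$. Let $R_i=\lambda^iR_0$, and call $i$ \emph{bad} if $D(R_{i+2})>\Lambda D(R_i)$. Constants may now depend on $\M$, $u$ and $\varepsilon$.

Lemma \ref{l2} gives $D(R)\le CR^N$ for $R\ge1$. Hence
\[
\sum_{i=0}^{m-1}\ln\frac{D(R_{i+2})}{D(R_i)}\le2\ln\frac{D(R_{m+1})}{D(R_0)}\le2Nm\ln\lambda+C .
\]
So at most $\epsilon m+C$ of the indices $i<m$ are bad.

Put $X_i=K(R_i)\,a(R_i)^{-2\gamma}$. If $i$ is not bad, then \eqref{step} applies, because $8LR_i\le R_{i+2}$, and gives $X_{i+1}\ge\lambda^{-\epsilon}X_i$. If $i$ is bad, the monotonicity of $K$ and the inequality $a(\lambda R)\le\lambda^{N-1}a(R)$ give $X_{i+1}\ge\lambda^{-2(N-1)}X_i$. Consequently
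\[
X_m\ge c\,\lambda^{-(2N-1)\epsilon m}.
\]
For $R\in[R_m,R_{m+1}]$ we deduce that $K(R)\ge cR^{-(2N-1)\epsilon}a(R)^{2\gamma}$. Since $(2N-1)\epsilon<\varepsilon$, the lower bound in \eqref{two} follows for large $R$.\hfill\qed

\section{Manifolds which carry nonconstant stable solutions}

Inequality \eqref{kH} is an equality for radial functions on a cone, and also on a cylinder. We therefore join long truncated cones of smaller and smaller aperture. The junctions are so sparse that their curvature costs only an arbitrarily small power of $R$. As in the Euclidean radial theory \cite{CC,Vi}, we work with the derivative of the solution and recover $f$ afterwards.

\medskip

\noindent{\bf Proof of Theorem \ref{t2}.}
Let $\theta=(k-1)/(N-1)\in(0,1)$. The condition $k>k_N$ is equivalent to $(k-1)(1-2\gamma)>3$. Fix $\epsilon\in(0,1)$, and then $\lambda>2$, such that
\begin{equation}\label{param}
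(k-1)(1-2\gamma)\ge3+3\epsilon,\qquad \frac{2(N-1)}{\epsilon\ln\lambda}\le\epsilon .
\end{equation}

\emph{The metric.}
Take a smooth nonincreasing function $m$ on $[0,+\infty)$ with
\[
m=1\ \text{ on }[0,1],\qquad m=\lambda^{\theta-1}\ \text{ on }[2,\lambda],\qquad m(\lambda r)=\lambda^{\theta-1}m(r)\ \text{ for }r\ge1 .
\]
Let $\rho(r)=\int_0^rm$ and endow $\R^N$ with the metric $dr^2+\rho(r)^2g_{\mathbb S^{N-1}}$. It is smooth and complete. Its radial and tangential sectional curvatures, $-\rho''/\rho$ and $(1-\rho'^2)/\rho^2$, are nonnegative.

For $r\ge1$, $\rho$ is comparable to $r^\theta$ and $|\rho^{(i)}|\le C_i\,\rho/r^i$. Thus $\diam S_R\le\pi\rho(R)=o(R)$. The function $w=\rho^{N-1}$ is comparable to $r^{k-1}$, so $V(R)$ is comparable to $R^k$.

The mean curvature $h=w'/w$ of the spheres satisfies
\[
0<h\le\frac{N-1}r,\qquad -h'=\gamma^2h^2+\mathcal R,\qquad \mathcal R=-(N-1)\frac{\rho''}{\rho}\ge0 .
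\]
The function $\mathcal R$ vanishes outside the intervals $[\lambda^i,2\lambda^i]$, $i\ge0$, and
\[
\int_{\lambda^i}^{2\lambda^i}r\mathcal R\,dr\le2\lambda^ih(\lambda^i)\le2(N-1).
\]
By \eqref{param}, it follows that
\begin{equation}\label{ric}
\frac1\epsilon\int_1^rt\,\mathcal R(t)\,dt\le\epsilon\ln r+C\qquad\text{for }r\ge1 .
\end{equation}

\emph{The solution.}
Let $\omega$ be smooth and nonincreasing, equal to $N-1-\sqrt{N-1}$ on $[0,1/2]$ and to $\epsilon$ on $[1,+\infty)$. Set $P=\gamma h+\omega/r$. Then $P$ is positive and decreasing, and $P=(N-1)/r$ on $(0,1/2]$. Define $v>0$ by
\begin{equation}\label{ode}
\big(\ln(v^2wP)\big)'=P-\frac{h'}P,\qquad v(r)=r\ \text{ on }(0,1/2].
\end{equation}
The two conditions are compatible, since both sides of the equation equal $N/r$ on $(0,1/2]$.

For $r\ge1$ we have $P\ge\gamma h$ and $P\ge\epsilon/r$, so
\[
P-\frac{h'}P\le2\gamma h+\frac\epsilon r+\frac{r\mathcal R}\epsilon .
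\]
Integrating and using \eqref{ric}, we get $v^2wP\le Cw^{2\gamma}r^{2\epsilon}$. Hence, by \eqref{param},
\[
v^2\le Cr^{1+2\epsilon-(k-1)(1-2\gamma)}\le Cr^{-2-\epsilon}.
\]
Therefore $u(r)=\int_r^{+\infty}v$ is positive, bounded and strictly decreasing to $0$. It is smooth at the origin, near which $u=u(0)-r^2/2$.

\medskip

\emph{The nonlinearity.}
Define $f$ on $(0,u(0))$ by
\[
f(u(r))=\frac{(wv)'}{w}=v'+hv,
\]
so that $-\Delta u=f(u)$. In the product $(wv)^2=(v^2wP)\cdot w\cdot P^{-1}$ all three factors are increasing, so $f\ge0$. Near $u(0)$ we have $f=N$. Extend $f$ by $N$ on $[u(0),+\infty)$ and by $0$ on $(-\infty,0]$. Differentiation gives
\begin{equation}\label{lin}
v''+hv'+f'(u)v=-h'v .
\end{equation}

As $r\to+\infty$, the $i$-th derivatives of $h$ and $P$ are $O(r^{-1-i})$, while $P\ge\epsilon/r$. By \eqref{ode}, $v'/v=O(r^{-1})$ and $v''/v=O(r^{-2})$. Thus $f(u(r))\to0$ and, by \eqref{lin}, $f'(u(r))\to0$. This proves that $f\in C^1(\R)$.

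\medskip

\emph{Stability.}
Let $y(r)=\exp(-\int_1^rP)$. By \eqref{ode},
\[
(v^2wy')'=-(v^2wP\,y)'=v^2w\,h'y .
\]
Together with \eqref{lin}, this shows that the positive function $\Psi=vy$ satisfies
\[
\Delta\Psi+f'(u)\Psi=-h'vy+\frac{(v^2wy')'}{vw}=0\qquad\text{for }r>0 .
\]
Hence, for every test function $\xi$ vanishing near the origin,
\[
\int|\nabla\xi|^2-\int f'(u)\xi^2=\int\Psi^2\Big|\nabla\frac\xi\Psi\Big|^2\ge0 .
\]
A point has zero capacity and $f'(u)$ is bounded, so the inequality holds for all test functions. Thus $u$ is stable.\hfill\qed

\end{document}
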